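\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
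\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\title[Outer automorphism groups of tensor products]{Outer automorphism groups and Connes' $\boldsymbol{\tau}$ invariant \\ of tensor products beyond fullness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of factors $M$, $N$ with separable predual for which the natural homomorphism $\Out(M) \times \Out(N) \to \Out(M \ovt N)$ is a homeomorphism onto its range. This happens exactly when one of the two factors is finite or non-McDuff, or when both absorb the Araki--Woods factor $R_\infty$. Houdayer, Marrakchi and Verraedt had treated the case where one factor is full. When $M$ is finite or non-McDuff, no separability is needed, $N$ can be any von Neumann algebra, and we also locate the centralizing nets of $M \ovt N$. The main tool is a spectral gap inequality for non-McDuff factors of arbitrary type. We deduce that the product formula for Connes' $\tau$ invariant holds as soon as one factor is non-McDuff, and we show that it fails in general.
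\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection*{Introduction}
A bounded net $(x_i)_{i \in I}$ in a von Neumann algebra $M$ is \emph{centralizing} if $\|x_i \varphi - \varphi x_i\| \to 0$ for every $\varphi \in M_*$. A factor is \emph{full} if all its centralizing nets are asymptotically scalar \cite{Co74}. We call it \emph{non-McDuff} if $x_i y_i - y_i x_i \to 0$ strongly for any two centralizing nets $(x_i)_{i \in I}$ and $(y_i)_{i \in I}$, and \emph{McDuff} otherwise. By \cite{McD69} and \cite[Theorem 2.2.1]{Co75a}, a factor $M$ with separable predual is McDuff if and only if it \emph{absorbs} the hyperfinite $\II_1$ factor $R$, that is, $M \cong M \ovt R$. Full factors are non-McDuff. So are many others, such as the $\II_1$ factors of free ergodic actions of nonabelian free groups that are not strongly ergodic, and their tensor products with full factors of type $\III$.

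Centralizing nets are closely tied to the topology of the group $\Out(M) = \Aut(M)/\Inn(M)$, in which the closure of the identity consists of the classes of the approximately inner automorphisms. Pulling this topology back along the modular homomorphism $\R \to \Out(M)$ gives a topology $\tau(M)$ on $\R$. Connes introduced this invariant for full factors \cite{Co74}, and we use the same definition for all factors. For a tensor product, the basic object is the continuous injective homomorphism
\begin{equation}\label{eq-iota}
\iota : \Out(M) \times \Out(N) \to \Out(M \ovt N).
\end{equation}

For $\II_1$ factors, Connes \cite{Co75b} proved that $\alpha \otimes \beta$ is approximately inner only if $\alpha$ and $\beta$ are. This is false for infinite factors, since two trace-scaling automorphisms can compensate each other. Building on \cite{Ma16}, Houdayer, Marrakchi and Verraedt \cite[Theorem A]{HMV16} proved that if $M$ is a \emph{full} factor and $N$ is any von Neumann algebra, then the centralizing nets of $M \ovt N$ asymptotically lie in $N$ and $\iota$ is a homeomorphism onto its range. For full factors $M$ and $N$, they deduced that
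\begin{equation}\label{eq-tau}
\tau(M \ovt N) = \tau(M) \vee \tau(N),
\end{equation}
where the right-hand side is the topology generated by $\tau(M)$ and $\tau(N)$. At the other extreme, Marrakchi \cite[Theorem F]{Ma18} characterized the approximately inner automorphisms of the factors that absorb $R_\infty$. We address the two questions that these results leave open.

\begin{itemize}
\item[(Q$1$)] For which factors $M$ and $N$ is $\iota$ a homeomorphism onto its range?
\item[(Q$2$)] Does \eqref{eq-tau} hold without any fullness assumption?
\end{itemize}

\subsection*{Statement of the main results}
The proofs in \cite{HMV16} rest on spectral gap inequalities that are specific to full factors. We replace them by an inequality for \emph{families} of operators. In Theorem \ref{thm-gap}, we show that for any non-McDuff factor $M$, there are a nonzero $\xi \in \rL^2(M)_+^n$ and $\kappa > 0$ such that
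\begin{equation}\label{eq-intro-gap}
\sum_k \|x_k \xi\|^2 \leq \kappa \Bigl( \|\eta\|^2 + \sum_k \|x_k \xi - \eta x_k\|^2 \Bigr)
\end{equation}
for all $\eta \in \rL^2(M)_+^n$ and all families $(x_k)_k$ in $M$ with $\sum_k x_k^* x_k \leq 1$. No factor of the form $M \ovt R$ satisfies such an inequality.

Here is how \eqref{eq-intro-gap} is used. A unitary that approximately implements $\alpha \otimes \beta$ can be sliced into operators $x_k \in M$ such that $x_k \xi$ is close to $\lambda_k \alpha(\xi) x_k$, where the scalars $\lambda_k > 0$ come from a relative modular operator of $N$. The inequality \eqref{eq-intro-gap} shows that the distributions of $\log \lambda_k$ are tight, uniformly in $\alpha$. Their possible limits form a semigroup under convolution, and so the $\lambda_k$ must concentrate at $1$. A theorem of Haagerup \cite{Ha89} then produces unitaries in $M$ and in $N$. This gives our first main result.

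\begin{letterthm}\label{main-A}
Let $M$ be any factor that is finite or non-McDuff, and $N$ any von Neumann algebra.
\begin{itemize}
\item[$(\rm i)$] Let $\rE : M \to P$ be any normal conditional expectation such that $x_i - \rE(x_i) \to 0$ strongly for every centralizing net $(x_i)_i$ in $M$. Then $z_i - (\rE \otimes \id)(z_i) \to 0$ strongly for every centralizing net $(z_i)_i$ in $M \ovt N$.
\item[$(\rm ii)$] The map $\iota : \Out(M) \times \Out(N) \to \Out(M \ovt N)$ is a homeomorphism onto its range.
\end{itemize}
\end{letterthm}

When $M$ is full and $P = \C 1$, this is \cite[Theorem A]{HMV16}. When $M$ and $N$ are both finite, item $(\rm i)$ goes back to \cite{IV15} and \cite[Proposition 5.2]{Ma17}.

Theorem \ref{main-A} extends the formula \eqref{eq-tau}. It also shows that tensoring with a non-McDuff factor cannot create absorption of a Powers factor $R_\lambda$.

\begin{lettercor}\label{main-B}
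Let $M$ be any factor that is finite or non-McDuff, and $N$ any factor. Then $\tau(M \ovt N) = \tau(M) \vee \tau(N)$.

Moreover, if $M$ and $N$ have separable predual and $0 < \lambda < 1$, then $M \ovt N$ absorbs $R_\lambda$ if and only if $N$ does.
\end{lettercor}

Our second main result answers (Q$1$) completely for factors with separable predual. It also gives the exact range of validity of Connes' theorem on approximately inner tensor products.

\begin{letterthm}\label{main-C}
Let $M$ and $N$ be any factors with separable predual. The following conditions are equivalent:
\begin{itemize}
\item[$(\rm i)$] The map $\iota : \Out(M) \times \Out(N) \to \Out(M \ovt N)$ is a homeomorphism onto its range.
\item[$(\rm ii)$] If $\alpha \in \Aut(M)$, $\beta \in \Aut(N)$ and $\alpha \otimes \beta$ is approximately inner, then $\alpha$ and $\beta$ are approximately inner.
\item[$(\rm iii)$] One of $M$ and $N$ is finite or non-McDuff, or both $M$ and $N$ absorb $R_\infty$.
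\end{itemize}
\end{letterthm}

The automorphisms that violate $(\rm ii)$ in our proof come from trace-scaling automorphisms of the amenable $\II_\infty$ factor, so Theorem \ref{main-C} does not settle (Q$2$). Our last result shows that \eqref{eq-tau} always holds after stabilization by $R_\infty$, and that the stabilization cannot be omitted.

\begin{letterthm}\label{main-D}
For all factors $M$ and $N$, we have
$$\tau(M \ovt N \ovt R_\infty) = \tau(M \ovt R_\infty) \vee \tau(N \ovt R_\infty).$$
However, there is a factor $M$ with separable predual such that $\tau(M \ovt R_\infty) \neq \tau(M) \vee \tau(R_\infty)$.
\end{letterthm}

\tableofcontents

\section{Preliminaries}

\subsection*{Basic notations}
All von Neumann algebras are nonzero and all states are normal. We write $\mathcal U(M)$ for the unitary group of $M$, $\|\cdot\|_\infty$ for the operator norm and $\|x\|_\varphi = \varphi(x^*x)^{1/2}$. Centralizing nets are bounded by definition.

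\subsection*{Standard form}
We view the standard form $\rL^2(M)$ of \cite{Ha73} as an $M$-$M$-bimodule, with conjugation $J$ and positive cone $\rL^2(M)_+$. The vector of the cone that implements a state $\varphi$ is denoted by $\xi_\varphi$. Operators on $\rL^2(M)$ act diagonally on the direct sum $\rL^2(M)^n$, and we put $[x, \xi] = x\xi - \xi x$.

A \emph{tuple} is an element of $\rL^2(M)_+^n \subset \rL^2(M)^n$, for some $n \geq 1$. The \emph{support} of a tuple $\xi$ is the smallest projection $p \in M$ such that $p\xi = \xi$, or equivalently $\xi p = \xi$. For tuples $\xi, \eta$ of the same length and $x \in M$, applying $J$ gives
$$\|x\xi - \eta x\| = \|x^*\eta - \xi x^*\|.$$

A bounded net $(x_i)_i$ is centralizing if and only if $\|[x_i, \xi]\| \to 0$ for every $\xi \in \rL^2(M)$. Indeed, each condition defines a unital $\mathrm C^*$-algebra of nets, and the two agree for nets of unitaries by the Araki--Powers--St{\o}rmer inequalities.

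For $x \in M$ with polar decomposition $x = v|x|$ and $t, C > 0$, put
$$u_t(x) = v \, \mathbf 1_{(t, \infty)}(x^*x) \quad \text{and} \quad x^{(C)} = v \min(|x|, C).$$
Then $u_t(x)$ is a partial isometry, and
\begin{equation}\label{eq-layer}
\int_0^\infty u_t(x)^* u_t(x) \rd t = x^*x, \qquad \int_0^\infty u_t(x) u_t(x)^* \rd t = xx^*.
\end{equation}
The next lemma is a form of the classical estimates of \cite{Co75b, CS76}.

\begin{lem}\label{lem-CS}
For tuples $\xi, \eta$ of the same length and $x \in M$, we have
\begin{align}
\|x^{(C)} \xi - \eta x^{(C)}\| &\leq \|x\xi - \eta x\|, \label{eq-lip} \\
\int_0^\infty \|u_t(x)\xi - \eta u_t(x)\|^2 \rd t &\leq \sqrt 2 \, \|x\xi - \eta x\| \left( \|x\xi\|^2 + \|\eta x\|^2 \right)^{1/2}. \label{eq-CS}
\end{align}
\end{lem}

\begin{proof}
In $\mathbf M_2(M)$ and its standard form, put $y = \left(\begin{smallmatrix} 0 & x^* \\ x & 0 \end{smallmatrix}\right)$ and $\zeta = \left(\begin{smallmatrix} \xi & 0 \\ 0 & \eta \end{smallmatrix}\right)$. Let $\nu$ be the joint spectral measure, in the vector $\zeta$, of left and right multiplication by $y$. For every locally bounded odd Borel function $f : \R \to \R$, we have
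$$2 \, \| v f(|x|) \xi - \eta \, v f(|x|) \|^2 = \|[f(y), \zeta]\|^2 = \int |f(a) - f(b)|^2 \rd\nu(a,b).$$
Truncation at $\pm C$ is $1$-Lipschitz, which gives \eqref{eq-lip}. The functions $f_t(a) = \operatorname{sign}(a) \mathbf 1_{(t,\infty)}(a^2)$ satisfy $\int_0^\infty |f_t(a) - f_t(b)|^2 \rd t \leq |a-b| (|a| + |b|)$. Since $\int a^2 \rd\nu = \int b^2 \rd\nu = \|x\xi\|^2 + \|\eta x\|^2$, the Cauchy--Schwarz inequality gives \eqref{eq-CS}.
\end{proof}

\subsection*{Relative modular operators}
Let $\psi, \psi'$ be states on $N$ with supports $q, q'$. The operator $B = \Delta_{\psi', \psi}^{1/2}$ is positive and selfadjoint on $\rL^2(N)$, its support is the projection onto $q' \rL^2(N) q$, and $B(y \xi_\psi) = \xi_{\psi'} y q$ for all $y \in N$. Let $\varphi, \varphi'$ be states on $M$, let $p$ be the support of $\varphi$ and put $A = \Delta_{\varphi', \varphi}^{1/2}$. Then $A \otimes B = \Delta^{1/2}_{\varphi' \otimes \psi', \varphi \otimes \psi}$ (see \cite[Section 2]{HMV16}), so that
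\begin{equation}\label{eq-modular}
\forall z \in M \ovt N, \quad (A \otimes B) \bigl( z (\xi_\varphi \otimes \xi_\psi) \bigr) = (\xi_{\varphi'} \otimes \xi_{\psi'}) \, z \, (p \otimes q).
\end{equation}

\subsection*{Outer automorphism groups}
The group $\Aut(M)$ acts by unitaries on $\rL^2(M)$, with $\alpha(\xi_\varphi) = \xi_{\alpha(\varphi)}$ where $\alpha(\varphi) = \varphi \circ \alpha^{-1}$. It carries the topology of pointwise norm convergence on $\rL^2(M)$, or equivalently on $M_*$. We give $\Out(M)$ the quotient topology, which need not be Hausdorff. The quotient map $\pi_M$ is open. Hence $\pi_M(\alpha_i) \to 1$ if and only if
\begin{equation}\label{eq-out}
\inf_{u \in \mathcal U(M)} \|u \xi - \alpha_i(\xi) u\| \to 0 \quad \text{for every tuple } \xi.
\end{equation}

The map $\iota$ in \eqref{eq-iota} is continuous. It is injective when $M$ is a factor. Indeed, if $\alpha \otimes \beta = \Ad(u)$, every slice $x = (\id \otimes \omega)(u)$ with $\omega \in N_*$ satisfies $xa = \alpha(a)x$ for all $a \in M$. A nonzero slice is then a multiple of a unitary $v$ that implements $\alpha$, and $(v^* \otimes 1)u \in \C1 \otimes N$ implements $\beta$. Thus $\iota$ is a homeomorphism onto its range if and only if $\pi_{M \ovt N}(\alpha_i \otimes \beta_i) \to 1$ always implies $\pi_M(\alpha_i) \to 1$ and $\pi_N(\beta_i) \to 1$. In that case \eqref{eq-tau} holds, because the modular group of a tensor product of weights is the tensor product of their modular groups.

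\subsection*{Amenable factors}
Let $(R_{0,1}, \mathrm{Tr})$ be the amenable $\II_\infty$ factor with separable predual. For $0 < \lambda < 1$, fix $\theta_\lambda \in \Aut(R_{0,1})$ with $\mathrm{Tr} \circ \theta_\lambda = \lambda \mathrm{Tr}$. The following classical facts are only needed in the last two sections.

\begin{itemize}
\item[(F1)] We have $R_\infty \cong R_{1/2} \ovt R_{1/3}$, and $R_\infty$ absorbs every countable tensor product of matrix algebras \cite{AW68}.
\item[(F2)] An automorphism of $R_{0,1}$ is approximately inner if and only if it preserves $\mathrm{Tr}$ \cite{Co75a}. An automorphism of an amenable type $\III$ factor with separable predual is approximately inner if and only if it acts trivially on the flow of weights \cite[Theorem 1]{KST92}. In particular, $\id \otimes \theta_\lambda \in \Aut(R_\lambda \ovt R_{0,1})$ and all automorphisms of $R_\infty$ are approximately inner.
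\item[(F3)] Let $d \geq 2$ be an integer and $\omega$ the Powers state on $R_{1/d}$. The discrete decomposition \cite{Co72} provides isometries $s_1, \dots, s_d \in R_{1/d}$ with $\sum_j s_j s_j^* = 1$ and $s_j \xi_\omega = d^{1/2} \xi_\omega s_j$.
\item[(F4)] A factor $N$ with separable predual absorbs $R_\lambda$ if and only if, for every $\eps > 0$ and every finite set $F$ of states, there is $y \in N$ with $y^2 = 0$, $y^*y + yy^* = 1$ and $|\varphi(yx) - \lambda \varphi(xy)| \leq \eps \|x\|_\infty$ for all $\varphi \in F$ and $x \in N$ \cite{Ar70}.
\end{itemize}

\section{A spectral gap property for non-McDuff factors}

We first obtain a gap for operators of square zero. For $\II_1$ factors, this is contained in \cite[Theorem C]{Ma17}. The proof is a maximality argument of the kind used in \cite{Co75b, Co85, Ma17}.

\begin{lem}\label{lem-nilpotent}
Let $M$ be any non-McDuff factor. There are a unit tuple $\xi$, with support $p$, and a constant $c > 0$ such that $\|[z, \xi]\| \geq c \|z\xi\|$ for all $z \in pMp$ with $z^2 = 0$.
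\end{lem}

\begin{proof}
Assume the contrary. If $z^2 = 0$, then $u_t(z)^2 = 0$ for all $t$. So \eqref{eq-layer} and \eqref{eq-CS} show that for every nonzero tuple $\zeta$ with support $q$ and every $\eps > 0$, there is a nonzero partial isometry $v \in qMq$ such that
\begin{equation}\label{eq-local}
v^2 = 0 \quad \text{and} \quad \|[v, \zeta]\|^2 \leq \eps^2 \left( \|v\zeta\|^2 + \|\zeta v\|^2 \right) = \eps^2 \|(v^*v + vv^*)\zeta\|^2.
\end{equation}

Fix a unit tuple $\xi$ and $\eps > 0$. We construct partial isometries $v_a$, with mutually orthogonal projections $e_a = v_a^*v_a + v_av_a^*$, by transfinite induction. At stage $a$, put $p_a = 1 - \sum_{b < a} e_b$ and $\xi_a = p_a \xi p_a$. If $\xi_a \neq 0$, choose a nonzero $v_a \in p_a M p_a$ that satisfies \eqref{eq-local} for $\zeta = \xi_a$. The construction stops at some ordinal $\gamma$ with $\xi_\gamma = 0$, and
$$\sum_{a < \gamma} \|[v_a, \xi_a]\|^2 \leq \eps^2 \sum_{a < \gamma} \|e_a \xi\|^2 \leq \eps^2.$$
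Put $v = \sum_a v_a$, $e = \sum_a e_a$ and $\xi' = \sum_a e_a \xi e_a$. From the orthogonal decomposition
$$\xi = \sum_{a < \gamma} (\xi_a - \xi_{a+1}) = \sum_{a < \gamma} (e_a \xi e_a + e_a \xi p_{a+1} + p_{a+1} \xi e_a),$$
we get
$$\|\xi - \xi'\|^2 = \sum_a \|[e_a, \xi_a]\|^2 \leq 16 \sum_a \|[v_a, \xi_a]\|^2 \leq 16 \eps^2.$$
Moreover, $[v, \xi'] = \sum_a e_a [v_a, \xi_a] e_a$ has norm at most $\eps$. Therefore $\|[v, \xi]\| \leq 9\eps$ and $\|(1-e)\xi\| \leq 4\eps$, while $(v^*v - vv^*)^2 = e$.

Letting $\xi$ and $\eps$ vary, we obtain a centralizing net $(v_i)_i$ such that $(v_i^*v_i - v_iv_i^*)^2 \to 1$ strongly. This is impossible in a non-McDuff factor.
\end{proof}

The idea behind the next theorem is that a row $(x_k)_k$ with $\sum_k x_k^*x_k \leq 1$ and $\sum_k x_kx_k^*$ large can only exist in a noncommutative situation.

\begin{thm}\label{thm-gap}
Let $M$ be any non-McDuff factor. There are a unit tuple $\xi$ and a constant $\kappa > 0$ such that, for every tuple $\eta$ of the same length and every family $(x_k)_k$ in $M$ with $\sum_k x_k^*x_k \leq 1$, we have
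\begin{equation}\label{eq-gap}
\sum_k \|x_k \xi\|^2 \leq \kappa \Bigl( \|\eta\|^2 + \sum_k \|x_k \xi - \eta x_k\|^2 \Bigr).
\end{equation}
\end{thm}

\begin{proof}
Take $\xi$, $p$ and $c$ as in Lemma \ref{lem-nilpotent}. Choose $0 < \eps < 1/4$ with $3\eps < c(\frac12 - 2\eps)$, and define $\delta_1, \delta \in (0,1)$ by $20 \sqrt{\delta_1} = \eps^2$ and $8\sqrt\delta = \delta_1$.

We may assume that the family is finite. We may also assume that $x_k \in Mp$, since replacing $x_k$ by $x_kp$ preserves the left-hand side of \eqref{eq-gap} and does not increase the right-hand side. Put $\cE(x) = \|x\xi - \eta x\|^2$. If $0 < s \leq 1$ and $\sum_k \cE(y_k) \leq s \sum_k \|\eta y_k\|^2$, then $\sum_k \|y_k\xi\|^2 \leq 4 \sum_k \|\eta y_k\|^2$. Hence \eqref{eq-CS} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-CS-family}
\sum_k \int_0^\infty \cE(u_t(y_k)) \rd t \leq 4 \sqrt s \sum_k \|\eta y_k\|^2.
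\end{equation}

Put $m = \sum_k \|\eta x_k\|^2$. Since $\sum_k \|x_k\xi\|^2 \leq 2m + 2\sum_k \cE(x_k)$, it suffices to prove that $m \leq 8\|\eta\|^2 + \delta^{-1} \sum_k \cE(x_k)$. Assume that this fails. Then
$$m > 8 \|\eta\|^2 \quad \text{and} \quad \sum_k \cE(x_k) \leq \delta m.$$

{\bf Step 1: we replace the row $(x_k)_k$ by a partial isometry.} Put $g = \sum_k x_kx_k^*$ and $q_t = \mathbf 1_{(t, \infty)}(g)$. View $X = (x_k)_k$ as the first row of a square matrix over $M$ whose other rows vanish. The entries of the row $u_t(X)$ are $v_{t,k} = q_t g^{-1/2} x_k$. Applying \eqref{eq-CS-family} in the matrix algebra to the single operator $X$ and the tuples $\xi \otimes 1$ and $\eta \otimes 1$, we get
$$\int_0^\infty \sum_k \cE(v_{t,k}) \rd t \leq 4 \sqrt\delta \, m.$$
On the other hand, $\int_4^\infty \|\eta q_t\|^2 \rd t \geq m - 4\|\eta\|^2 \geq m/2$. So there is $t > 4$ such that $q = q_t$ and $v_k = v_{t,k} \in qMp$ satisfy $\eta q \neq 0$ and
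\begin{equation}\label{eq-step1}
\sum_k \cE(v_k) \leq \delta_1 \|\eta q\|^2, \qquad \sum_k v_kv_k^* = q, \qquad \sum_k v_k^*v_k \leq \tfrac14.
\end{equation}

{\bf Step 2: we extract one partial isometry of $M$.} Put $\rho_l = v_l^*\eta - \xi v_l^*$, so that $\|\rho_l\|^2 = \cE(v_l)$. By \eqref{eq-layer}, \eqref{eq-CS-family} and \eqref{eq-step1}, we have $\sum_k \int_0^\infty \|\eta u_t(v_k)\|^2 \rd t = \|\eta q\|^2$ and
$$\sum_k \int_0^\infty \Bigl( \cE(u_t(v_k)) + \sum_l \|\rho_l u_t(v_k)\|^2 \Bigr) \rd t \leq (4\sqrt{\delta_1} + \delta_1) \|\eta q\|^2 \leq \frac{\eps^2}{4} \|\eta q\|^2.$$
Hence some $w = u_t(v_k) \in qMp$ satisfies $\eta w \neq 0$ and $\cE(w) + \sum_l \|\rho_l w\|^2 \leq \frac{\eps^2}{4} \|\eta w\|^2$. Put $e = w^*w \leq p$ and $a = \|e\xi\| = \|w\xi\|$. Then $a \geq \frac12 \|\eta w\| > 0$, and so
\begin{equation}\label{eq-step2}
\cE(w) + \sum_l \|\rho_l w\|^2 \leq \eps^2 a^2.
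\end{equation}

{\bf Step 3: we construct operators of square zero.} Put $y_l = v_l^* w \in pMe$. By \eqref{eq-step1}, we have $\sum_l y_l^*y_l = e$ and $\sum_l y_ly_l^* \leq \frac14$. The identities
$$[y_l, \xi] = v_l^*(w\xi - \eta w) + \rho_l w, \qquad [e, \xi] = w^*(w\xi - \eta w) + (w^*\eta - \xi w^*)w$$
and \eqref{eq-step2} give $(\sum_l \|[y_l, \xi]\|^2)^{1/2} \leq 2\eps a$ and $\|[e, \xi]\| \leq 2\eps a$. Put $z_l = (1-e)y_l$. Then $z_l \in pMp$ and $z_l^2 = 0$. Moreover,
$$[z_l, \xi] = (1-e)[y_l, \xi] - [e, \xi] y_l, \qquad z_l\xi = y_l\xi - e[y_l, \xi] - e\xi y_l.$$
Taking $\ell^2$-norms in $l$, we obtain
$$\Bigl( \sum_l \|[z_l, \xi]\|^2 \Bigr)^{1/2} \leq 3\eps a, \qquad \Bigl( \sum_l \|z_l\xi\|^2 \Bigr)^{1/2} \geq a - 2\eps a - \frac a2.$$
Lemma \ref{lem-nilpotent} now gives $3\eps \geq c(\frac12 - 2\eps)$, contrary to the choice of $\eps$.
\end{proof}

\begin{rem}
Suppose that $M$ absorbs $R$. Given a unit tuple $\xi$, take unital matrix units $(e_{kl})_{1 \leq k,l \leq d}$ that almost commute with $\xi$, and put $x_k = e_{1k}$ and $\eta = e_{11} \xi e_{11}$. The left-hand side of \eqref{eq-gap} is $1$ and the right-hand side is close to $\kappa/d$. So \eqref{eq-gap} characterizes the non-McDuff factors with separable predual.
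\end{rem}

\section{Weighted families and approximate innerness}

The following notion combines Haagerup's $\delta$-related tuples \cite{Ha89}, in which all weights equal $1$, with the scaling that appears in the approximately inner endomorphisms of positive rank of Masuda and Tomatsu \cite{MT08}. For us, it is essential that the weights may vary within a family and that no bound is imposed on them.

\begin{df}
Let $M$ be any von Neumann algebra. A \emph{weighted family} in $M$ is a family $\bx = (x_k, \lambda_k)_k$, with $x_k \in M$ and $\lambda_k > 0$, such that
$$\sum_k x_k^*x_k \leq 1 \quad \text{and} \quad \sum_k \lambda_k^2 \, x_kx_k^* \leq 1.$$
It is \emph{balanced} if $\lambda_k = 1$ for all $k$. For $\xi, \eta \in \rL^2(M)^n$, we put
\begin{gather*}
T_\bx \xi = \sum_k \lambda_k \, x_k \xi x_k^*, \qquad \mu_{\bx, \xi} = \sum_k \|x_k\xi\|^2 \, \delta_{\log \lambda_k}, \\
D_\bx(\xi, \eta) = \|\xi\|^2 + \|\eta\|^2 - 2 \operatorname{Re} \langle T_\bx \xi, \eta \rangle.
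\end{gather*}
\end{df}

Since $\langle T_\bx\xi, \eta \rangle = \sum_k \langle x_k\xi, \lambda_k \eta x_k \rangle$, the Cauchy--Schwarz inequality shows that the series defining $T_\bx \xi$ converges and that $T_\bx$ is a contraction. Moreover, $D_\bx(\xi, \eta)$ is a sum of three nonnegative terms:
\begin{equation}\label{eq-defect}
\sum_k \|x_k\xi - \lambda_k \eta x_k\|^2 + \Bigl( \|\xi\|^2 - \sum_k \|x_k\xi\|^2 \Bigr) + \Bigl( \|\eta\|^2 - \sum_k \lambda_k^2 \|\eta x_k\|^2 \Bigr).
\end{equation}
If $\by = (y_l, \lambda'_l)_l$ is another weighted family, then so is $\by\bx = (y_lx_k, \lambda'_l \lambda_k)_{l,k}$, and $T_{\by\bx} = T_\by T_\bx$.

\begin{df}
A net $(\bx_i)_i$ of weighted families \emph{implements} a net $(\alpha_i)_i$ in $\Aut(M)$ if $\|T_{\bx_i}\xi - \alpha_i(\xi)\| \to 0$ for all $\xi \in \rL^2(M)$. Equivalently, $D_{\bx_i}(\xi, \alpha_i(\xi)) \to 0$ for all $\xi$. The net $(\bx_i)_i$ is \emph{asymptotically balanced} if $\mu_{\bx_i, \xi}(\R \setminus [-\rho, \rho]) \to 0$ for all $\rho > 0$ and all $\xi \in \rL^2(M)_+$.
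\end{df}

For an implementing net, \eqref{eq-defect} shows that $\mu_{\bx_i, \xi}(\R) \to \|\xi\|^2$.

Given a weighted family $\bx$ and $\rho > 0$, let $\bx^\rho$ be the family of the operators $e^{-\rho}x_k$ with $|\log \lambda_k| \leq \rho$, all with weight $1$. It is a balanced family. For these indices $k$, we have $|1 - e^{-2\rho}\lambda_k^{-1}| \leq 3\rho$. So for unit vectors $\xi$ and $\eta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-trim}
D_{\bx^\rho}(\xi, \eta) \leq D_\bx(\xi, \eta) + 6\rho + 2 \, \mu_{\bx, \xi}(\R \setminus [-\rho, \rho])^{1/2}.
\end{equation}

We pass from balanced families to unitaries by means of the following result.

\begin{thm}[{\cite[Theorem 2.3]{Ha89}}]\label{thm-Haagerup}
For every $\eps > 0$, there is $\delta(\eps) > 0$ with the following property. Let $\xi, \eta$ be unit vectors in a normal Hilbert bimodule over a von Neumann algebra $M$. Assume that a family $(a_k)_k$ in $M$ satisfies $\sum_k a_k^*a_k = \sum_k a_ka_k^* = 1$ and $\sum_k \|a_k\xi - \eta a_k\|^2 < \delta(\eps)$. Then $\|u\xi - \eta u\| < \eps$ for some $u \in \mathcal U(M)$.
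\end{thm}

\begin{lem}\label{lem-descent}
Let $M$ be any von Neumann algebra.
\begin{itemize}
\item[$(\rm i)$] If $\xi, \eta$ are unit tuples and $D_\bx(\xi, \eta) < \delta(\eps)/2$ for some balanced family $\bx$, then $\|u\xi - \eta u\| < \eps$ for some $u \in \mathcal U(M)$.
\item[$(\rm ii)$] If $(\alpha_i)_i$ is implemented by an asymptotically balanced net, then $\pi_M(\alpha_i) \to 1$.
\end{itemize}
\end{lem}

\begin{proof}
$(\rm i)$ After multiplying the $x_k$ by a scalar slightly smaller than $1$, we may assume that the maps $\Phi(y) = \sum_k x_k^* y x_k$ and $\Psi(y) = \sum_k x_k y x_k^*$ have norm less than $1$. Put $a = 1 - \Phi(1)$ and $b = 1 - \Psi(1)$. For every word $w = k_1 \cdots k_n$ with $n \geq 0$, put $y_w = b^{1/2} (x_{k_1} \cdots x_{k_n})^* a^{1/2}$. Then
$$\sum_w y_w^*y_w = a^{1/2} \sum_{n \geq 0} \Psi^n(b) \, a^{1/2} = a, \qquad \sum_w y_wy_w^* = b^{1/2} \sum_{n \geq 0} \Phi^n(a) \, b^{1/2} = b.$$
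In particular, $\sum_w \|y_w\xi - \eta y_w\|^2 \leq 2\langle a\xi, \xi \rangle + 2\langle \eta b, \eta \rangle$. By \eqref{eq-defect}, the union of $(x_k)_k$ and $(y_w)_w$ satisfies the assumptions of Theorem \ref{thm-Haagerup}.

$(\rm ii)$ This follows from $(\rm i)$, \eqref{eq-trim} and \eqref{eq-out}.
\end{proof}

In a factor, the distribution of the weights asymptotically does not depend on the vector.

\begin{lem}\label{lem-independent}
Let $M$ be any factor and let $(\bx_i)_i$ implement $(\alpha_i)_i$. Then $\mu_{\bx_i, \xi} - \mu_{\bx_i, \xi'} \to 0$ in total variation, for all unit vectors $\xi \in \rL^2(M)^n$ and $\xi' \in \rL^2(M)^{n'}$.
\end{lem}

\begin{proof}
We write $\bx_i = (x_k, \lambda_k)_k$, omitting the index $i$. Take any subsets $S_i \subset \R$ and put $h_i = \sum_{\log \lambda_k \in S_i} x_k^*x_k$. For $v \in \mathcal U(M)$ and $\zeta \in \rL^2(M)$, we have
$$x_k v\zeta - \alpha_i(v) x_k\zeta = \bigl( x_k v\zeta - \lambda_k \alpha_i(v\zeta) x_k \bigr) - \alpha_i(v) \bigl( x_k\zeta - \lambda_k \alpha_i(\zeta) x_k \bigr).$$
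By \eqref{eq-defect}, the $\ell^2$-norm in $k$ of this expression tends to $0$. Hence $\langle h_i v\zeta, v\zeta \rangle - \langle h_i\zeta, \zeta \rangle \to 0$. It follows that every weak cluster point of $(h_i)_i$ is central, hence scalar. Therefore $\mu_{\bx_i, \xi}(S_i) - \mu_{\bx_i, \xi'}(S_i) = \langle h_i\xi, \xi \rangle - \langle h_i\xi', \xi' \rangle \to 0$.
\end{proof}

We can now prove the main consequence of the spectral gap.

\begin{thm}\label{thm-balanced}
Let $M$ be any factor that is finite or non-McDuff. Every net of weighted families in $M$ that implements a net of automorphisms is asymptotically balanced.
\end{thm}

\begin{proof}
By Lemma \ref{lem-independent}, it suffices to find one unit tuple $\xi$ such that $\mu_{\bx_i, \xi} \to \delta_0$ weakly for every implementing net. If $M$ is finite, take the trace vector. It is central and fixed by $\Aut(M)$, so that $\int (1 - e^s)^2 \rd\mu_{\bx, \xi}(s) \leq D_\bx(\xi, \alpha(\xi))$, and we are done. From now on, assume that $M$ is non-McDuff and take $\xi$ and $\kappa$ as in Theorem \ref{thm-gap}.

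{\bf Step 1: tightness.} We claim that for every $\eps > 0$, there is $L > 0$ such that all weighted families $\bx$ and all $\alpha \in \Aut(M)$ satisfy
\begin{equation}\label{eq-tight}
\mu_{\bx, \xi}(\R \setminus [-L, L]) \leq 9\kappa\eps^2 + (6\kappa + 2) D_\bx(\xi, \alpha(\xi)).
\end{equation}
Put $r = 1 + \eps$, choose $m_0 \geq 1$ with $\sum_{m < -m_0} r^{2m} \leq \eps^2$ and put $L = m_0 \log r$. Let $d = \sum_k \|x_k\xi - \lambda_k \alpha(\xi) x_k\|^2 \leq D_\bx(\xi, \alpha(\xi))$. For $m \in \Z$, put $K_m = \{ k : r^m \leq \lambda_k < r^{m+1} \}$. Applying \eqref{eq-gap} to $(x_k)_{k \in K_m}$ and $\eta = r^m \alpha(\xi)$ gives
$$\sum_{k \in K_m} \|x_k\xi\|^2 \leq \kappa r^{2m} + 2\kappa \sum_{k \in K_m} \left( \|x_k\xi - \lambda_k \alpha(\xi) x_k\|^2 + \eps^2 \lambda_k^2 \|\alpha(\xi) x_k\|^2 \right).$$
Summing over $m < -m_0$, we obtain
\begin{equation}\label{eq-lower-tail}
\sum_{\log \lambda_k < -L} \|x_k\xi\|^2 \leq \kappa (3\eps^2 + 2d).
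\end{equation}
The family $(\lambda_k \alpha^{-1}(x_k^*), \lambda_k^{-1})_k$ is also a weighted family. Together with $\alpha^{-1}$, it gives the same value of $d$. For this family, \eqref{eq-lower-tail} reads $\sum_{\log \lambda_k > L} \lambda_k^2 \|\alpha(\xi) x_k\|^2 \leq \kappa(3\eps^2 + 2d)$. Hence
$$\sum_{\log \lambda_k > L} \|x_k\xi\|^2 \leq 2\kappa(3\eps^2 + 2d) + 2d,$$
and \eqref{eq-tight} follows.

Let $\mathcal D$ be the set of all probability measures on $\R$ that are weak limits of $(\mu_{\bx_i, \xi})_i$, for some net $(\bx_i)_i$ implementing some net of automorphisms. By \eqref{eq-tight}, the set $\mathcal D$ is tight, and every implementing net has a subnet along which $\mu_{\bx_i, \xi}$ converges weakly to an element of $\mathcal D$. It remains to show that $\mathcal D = \{\delta_0\}$.

{\bf Step 2: $\mathcal D$ is stable under convolution.} Let $(\bx_i)_i$ implement $(\alpha_i)_i$ and $(\by_j)_j$ implement $(\beta_j)_j$, with $\mu_{\bx_i, \xi} \to \mu$ and $\mu_{\by_j, \xi} \to \nu$. For every $\zeta \in \rL^2(M)$, we have
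$$\|T_{\by_j\bx_i}\zeta - \beta_j\alpha_i(\zeta)\| \leq \|T_{\bx_i}\zeta - \alpha_i(\zeta)\| + \|T_{\by_j}\alpha_i(\zeta) - \beta_j(\alpha_i(\zeta))\|,$$
so that $\lim_i \limsup_j \|T_{\by_j\bx_i}\zeta - \beta_j\alpha_i(\zeta)\| = 0$. Fix $i$ and write $\bx_i = (x_k, \lambda_k)_k$. By Lemma \ref{lem-independent}, we have $\lim_j \mu_{\by_j, x_k\xi} = \|x_k\xi\|^2 \nu$ for every $k$. The mass of $\mu_{\by_j, x_k\xi}$ is at most $\|x_k\xi\|^2$, which is summable in $k$. Therefore
$$\lim_j \mu_{\by_j\bx_i, \xi} = \lim_j \sum_k \delta_{\log \lambda_k} * \mu_{\by_j, x_k\xi} = \mu_{\bx_i, \xi} * \nu,$$
and this tends to $\mu * \nu$ as $i \to \infty$. Choosing first $i$ and then $j$ large enough, we obtain an implementing net which shows that $\mu * \nu \in \mathcal D$.

{\bf Step 3: conclusion.} Let $\mu \in \mathcal D$. Its convolution powers form a tight set, so their Fourier transforms are equicontinuous at $0$. Thus there is $t_0 > 0$ such that $|\widehat\mu(t)^n - 1| \leq 1/2$ for all $n \geq 1$ and $|t| \leq t_0$. This forces $\widehat\mu = 1$ on $[-t_0, t_0]$, and hence $\mu = \delta_0$.
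\end{proof}

\section{Proof of Theorem \ref{main-A}}

We produce weighted families by slicing along the spectral subspaces of a relative modular operator. The idea of disintegrating along the modular spectrum of $N$ comes from \cite[Lemma 4.1]{HMV16}.

Let $M$ and $N$ be any von Neumann algebras, $u \in \mathcal U(M \ovt N)$, $\psi, \psi'$ states on $N$ with supports $q, q'$, and $r > 1$. Put $B = \Delta_{\psi', \psi}^{1/2}$ and $e_m = \mathbf 1_{[r^m, r^{m+1})}(B)$ for $m \in \Z$. Choose an orthonormal basis $(\zeta_k)_k$ of $q'\rL^2(N)q$ such that each $\zeta_k$ lies in the range of some $e_{m(k)}$. Put
\begin{equation}\label{eq-slice}
x_k = (\id \otimes \omega_k)(u), \quad \text{where } \omega_k(y) = \langle y\xi_\psi, \zeta_k \rangle, \qquad \lambda_k = r^{m(k)}.
\end{equation}
We call $\bx = (x_k, \lambda_k)_k$ a \emph{slicing} of $u$ along $(\psi, \psi', r)$.

\begin{lem}\label{lem-slice}
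The family $\bx$ is a weighted family in $M$, and for all $\xi, \eta \in \rL^2(M)$, we have
\begin{gather}
\left| \langle T_\bx\xi, \eta \rangle - \langle u(\xi \otimes \xi_\psi), (\eta \otimes \xi_{\psi'})u \rangle \right| \leq (r-1) \|\xi\| \|\eta\|, \label{eq-slice-1} \\
\mu_{\bx, \xi} = \sum_{m \in \Z} \|(1 \otimes e_m) \, u(\xi \otimes \xi_\psi)\|^2 \, \delta_{m \log r}. \label{eq-slice-2}
\end{gather}
\end{lem}

\begin{proof}
Let $e = \sum_m e_m$ be the projection onto $q'\rL^2(N)q$ and put $C = \sum_m r^m B^{-1} e_m$. Then $0 \leq C \leq e$, $\|e - C\|_\infty \leq r - 1$ and $BC\zeta_k = \lambda_k\zeta_k$. For all $y \in N$, we get
$$\langle C(\xi_{\psi'}y), \zeta_k \rangle = \langle \xi_{\psi'}yq, C\zeta_k \rangle = \langle B(y\xi_\psi), C\zeta_k \rangle = \lambda_k \omega_k(y).$$
Put $a = u(\xi \otimes \xi_\psi)$ and $b = (\eta \otimes \xi_{\psi'})u$. Then
$$(1 \otimes e)a = \sum_k x_k\xi \otimes \zeta_k \quad \text{and} \quad (1 \otimes C)b = \sum_k \lambda_k \, \eta x_k \otimes \zeta_k.$$
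Indeed, the coefficients of $\zeta_k$ agree when $u$ is replaced by an elementary tensor, and they depend linearly and $\sigma$-weakly continuously on $u$. These formulas show that $\sum_k \|x_k\xi\|^2 \leq \|\xi\|^2$ and $\sum_k \lambda_k^2 \|\eta x_k\|^2 \leq \|\eta\|^2$, so $\bx$ is a weighted family. They also give \eqref{eq-slice-2} and $\langle T_\bx\xi, \eta \rangle = \langle a, (1 \otimes C)b \rangle$. Since $a = a(1 \otimes q)$ and $b = (1 \otimes q')b$, we have $\langle a, (1 \otimes e)b \rangle = \langle a, b \rangle$, and \eqref{eq-slice-1} follows.
\end{proof}

\begin{rem}\label{rem-implement}
Assume that $\pi_{M \ovt N}(\alpha_i \otimes \beta_i) \to 1$. After passing to a subnet, we can find $r_i > 1$ with $r_i \to 1$ and $u_i \in \mathcal U(M \ovt N)$ such that
\begin{equation}\label{eq-implement}
\forall \zeta \in \rL^2(M \ovt N), \quad \|u_i\zeta - (\alpha_i \otimes \beta_i)(\zeta) u_i\| \to 0.
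\end{equation}
For any state $\psi$ on $N$, the slicings of $u_i$ along $(\psi, \beta_i(\psi), r_i)$ then implement $(\alpha_i)_i$, by \eqref{eq-slice-1}. Passing to a subnet is harmless in what follows, because a net converges to a point as soon as each of its subnets has a further subnet that does.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main-A}]
{\bf Proof of item $(\rm i)$.} We use Haagerup's averaging trick \cite{Ha84}, as is done in \cite{IV15, Ma17} for finite algebras. Fix a state $\varphi$ on $M$ and $\eps > 0$, and put $\varphi' = \varphi + \varphi \circ \rE$. Then $\|x - \rE(x)\|_\varphi^2 \leq 2\varphi'(x^*x)$ for all $x \in M$. We claim that there are a unit tuple $\xi$ and $\kappa > 0$ such that every balanced family $(y_k)_k$ satisfies
\begin{equation}\label{eq-average}
\sum_k \|y_k - \rE(y_k)\|_\varphi^2 \leq \eps + \kappa \sum_k \|[y_k, \xi]\|^2.
\end{equation}

Choose $C > 0$ with $16/C^2 \leq \eps/2$. There are a unit tuple $\xi$ and $\kappa > 0$ such that
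$$\|x - \rE(x)\|_\varphi^2 \leq \frac\eps4 + \frac\kappa2 \|[x, \xi]\|^2 \quad \text{whenever } \|x\|_\infty \leq C,$$
since otherwise we could construct a centralizing net that contradicts the assumption on $\rE$. To prove \eqref{eq-average}, we may assume that the family is finite. Put $Y = \sum_k \gamma_k y_k$, where the $\gamma_k$ are independent and uniformly distributed on the unit circle. Then
$$\mathbb E \, |Y|^4 = \Bigl( \sum_k y_k^*y_k \Bigr)^2 + \sum_{k \neq l} y_k^* y_l y_l^* y_k \leq 2.$$
The operator $Z = Y - Y^{(C)}$ satisfies $Z^*Z \leq C^{-2}|Y|^4$, so that $\mathbb E \|Z - \rE(Z)\|_\varphi^2 \leq 8/C^2$. Using \eqref{eq-lip}, we get
$$\mathbb E \|Y - \rE(Y)\|_\varphi^2 \leq 2 \, \mathbb E \|Y^{(C)} - \rE(Y^{(C)})\|_\varphi^2 + \frac{16}{C^2} \leq \eps + \kappa \, \mathbb E \|[Y, \xi]\|^2.$$
This is \eqref{eq-average}.

Every centralizing net is a linear combination of four centralizing nets of unitaries. So it suffices to consider a centralizing net $(u_i)_i$ in $\mathcal U(M \ovt N)$. After passing to a subnet, choose $r_i > 1$ with $r_i \to 1$. Fix a state $\psi$ on $N$ and let $\bx_i = (x_k, \lambda_k)_k$ be a slicing of $u_i$ along $(\psi, \psi, r_i)$. This net implements the identity, so it is asymptotically balanced by Theorem \ref{thm-balanced}. In particular, for fixed $\rho > 0$, the operators $h_i = \sum_{|\log \lambda_k| \leq \rho} x_k^*x_k$ tend to $1$ $\sigma$-weakly.

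Complete $(\zeta_k)_k$ to an orthonormal basis of $\rL^2(N)$ and define $x_k$ by \eqref{eq-slice} for the new indices as well. Summing over all indices, we have $\sum_k x_k^*x_k = 1$ and
\begin{align*}
\|u_i - (\rE \otimes \id)(u_i)\|_{\varphi \otimes \psi}^2 &= \sum_k \|x_k - \rE(x_k)\|_\varphi^2 \\
&\leq e^{2\rho} \left( \eps + \kappa D_{\bx_i^\rho}(\xi, \xi) \right) + 2\varphi'(1 - h_i),
\end{align*}
where we applied \eqref{eq-average} to $\bx_i^\rho$. By \eqref{eq-trim}, the upper limit of the right-hand side is at most $e^{2\rho}(\eps + 6\kappa\rho)$. Letting $\rho \to 0$ and then $\eps \to 0$, we see that the left-hand side tends to $0$. Since the vectors $\xi_\varphi \otimes \xi_\psi$ are total, $u_i - (\rE \otimes \id)(u_i) \to 0$ strongly.

{\bf Proof of item $(\rm ii)$.} Assume that $\pi_{M \ovt N}(\alpha_i \otimes \beta_i) \to 1$ and take $u_i$ and $r_i$ as in Remark \ref{rem-implement}. Fix a state $\varphi$ on $M$. Let $\psi$ be any state on $N$ and let $\bx_i$ be a slicing of $u_i$ along $(\psi, \beta_i(\psi), r_i)$. The net $(\bx_i)_i$ implements $(\alpha_i)_i$, so it is asymptotically balanced by Theorem \ref{thm-balanced}. By Lemma \ref{lem-descent}, we have $\pi_M(\alpha_i) \to 1$.

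We now transfer the information on the weights to $N$. Put $A_i = \Delta_{\alpha_i(\varphi), \varphi}^{1/2}$ and $B_i = \Delta_{\beta_i(\psi), \psi}^{1/2}$. Let $\nu_i$ be the joint spectral measure of $(A_i \otimes 1, 1 \otimes B_i)$ in the unit vector $w_i = u_i(\xi_\varphi \otimes \xi_\psi)$, and denote the coordinates on $[0, \infty)^2$ by $(a,b)$. The vector $w_i$ is fixed under right multiplication by the support of $\varphi \otimes \psi$. So \eqref{eq-modular} and \eqref{eq-implement} give
$$\int |ab - 1|^2 \rd\nu_i(a,b) = \|(A_i \otimes B_i)w_i - w_i\|^2 \leq \|(\alpha_i(\xi_\varphi) \otimes \beta_i(\xi_\psi))u_i - w_i\|^2 \to 0.$$
Since $\mu_{\bx_i, \xi_\varphi} \to \delta_0$, formula \eqref{eq-slice-2} shows that $b \to 1$ in $\nu_i$-probability. Consequently, $a \to 1$ in $\nu_i$-probability.

Exchange the roles of $M$ and $N$, and let $\by_i$ be the weighted family in $N$ obtained by slicing $u_i$ along $(\varphi, \alpha_i(\varphi), r_i)$. The net $(\by_i)_i$ implements $(\beta_i)_i$ and does not depend on $\psi$. By \eqref{eq-slice-2} and the previous paragraph, $\mu_{\by_i, \xi_\psi} \to \delta_0$ for every state $\psi$. So $(\by_i)_i$ is asymptotically balanced, and Lemma \ref{lem-descent} gives $\pi_N(\beta_i) \to 1$.
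\end{proof}

\begin{rem}
Item $(\rm i)$ fails for $M = N = R_\lambda$, with $P$ the centralizer of the Powers state and $\rE$ the state-preserving expectation. The assumption on $\rE$ holds because $1$ is isolated in the spectrum of the modular operator. But the operators $e_{12}^{(n)} \otimes e_{21}^{(n)}$, built from the $n$-th matrix units of $M$ and $N$, form a nontrivial centralizing sequence in the kernel of $\rE \otimes \id$.
\end{rem}

\section{Infinite McDuff factors: proofs of Corollary \ref{main-B} and Theorem \ref{main-C}}

When $M$ absorbs $R_\infty$, the weights need not concentrate at $1$, but they can be corrected inside $M$. The next proposition is a version for nets of the absorption principle of \cite[Theorem F]{Ma18}.

\begin{prop}\label{prop-stable}
Let $M$ be any factor that absorbs $R_\infty$ and $N$ any von Neumann algebra. If $\pi_{M \ovt N}(\alpha_i \otimes \beta_i) \to 1$, then $\pi_M(\alpha_i) \to 1$. In particular, $\iota$ is a homeomorphism onto its range for any two factors that absorb $R_\infty$.
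\end{prop}

\begin{proof}
By Remark \ref{rem-implement}, Lemma \ref{lem-descent} $(\rm i)$ and \eqref{eq-out}, it suffices to show that for every weighted family $\bx$ in $M$, the operator $T_\bx$ is a strong limit of operators $T_\by$ with $\by$ balanced. We may assume that $\bx$ is finite. After slightly decreasing the weights, we may assume that each $\lambda_k^2$ is rational.

Write $\lambda_k^2 = d'/d$ with integers $d, d' \geq 2$. Take isometries $s_j \in R_{1/d}$ and $s'_{j'} \in R_{1/d'}$ as in (F3), and let $(b_{k,l})_l$ be the family of all operators $d^{-1/2} s_j \otimes (s'_{j'})^*$. Let $(Q, \omega)$ be the tensor product over $k$ of these factors $R_{1/d} \ovt R_{1/d'}$, with their Powers states. In $Q$, we have
\begin{equation}\label{eq-correct}
\sum_l b_{k,l}^* b_{k,l} = 1, \qquad \sum_l b_{k,l} b_{k,l}^* = \lambda_k^2, \qquad \sum_l b_{k,l} \, \xi_\omega \, b_{k,l}^* = \lambda_k \xi_\omega.
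\end{equation}
The last identity follows from the second one and from $b_{k,l}\xi_\omega = \lambda_k^{-1} \xi_\omega b_{k,l}$.

By (F1), we can write $M = M_0 \ovt (Q, \omega)^{\ovt \N}$. Let $M_n$ be generated by $M_0$ and the first $n$ copies of $Q$, let $\rE_n : M \to M_n$ be the expectation given by $\omega$, and view $\rL^2(M_n) \subset \rL^2(M)$ accordingly. By the Schwarz inequality, $\bx_n = (\rE_n(x_k), \lambda_k)_k$ is a weighted family. Since $\rE_n(x_k) \to x_k$ strongly, we have $T_{\bx_n} \to T_\bx$ strongly. Place the $b_{k,l}$ in the $(n+1)$-th copy of $Q$. By \eqref{eq-correct}, the operators $\rE_n(x_k) b_{k,l}$ form a balanced family $\by_n$, and $T_{\by_n} = T_{\bx_n}$ on $\rL^2(M_n)$. Hence $T_{\by_n} \to T_\bx$ strongly.
\end{proof}

We next identify the obstruction in the remaining cases.

\begin{prop}\label{prop-absorb}
Let $N$ be any infinite McDuff factor with separable predual and $0 < \lambda < 1$. If $\id \otimes \theta_\lambda \in \Aut(N \ovt R_{0,1})$ is approximately inner, then $N$ absorbs $R_\lambda$.
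\end{prop}

\begin{proof}
Fix a projection $p \in R_{0,1}$ of trace $1$, and an inner perturbation $\theta$ of $\theta_\lambda$ such that $\theta(p) \leq p$. Take unitaries $u_n \in N \ovt R_{0,1}$ with $\Ad(u_n) \to \id \otimes \theta$. Let $(F_n)_n$ be an increasing sequence of unital matrix subalgebras that generates $R = pR_{0,1}p$, and let $e_n \in F_n' \cap R$ be a projection of trace $\lambda$. The embeddings $a \mapsto \theta(a)$ and $a \mapsto ae_n$ of $F_n$ into $R$ scale the trace in the same way. So there is a partial isometry $w_n \in R$ with $w_n^*w_n = \theta(p)$ and $w_n\theta(a) = aw_n$ for all $a \in F_n$.

Put $v_n = (1 \otimes w_n) u_n (1 \otimes p) \in N \ovt R$. Let $\zeta \in \rL^2(N) \otimes \rL^2(F_m)$ and $n \geq m$. The automorphism $\theta$ acts on $\rL^2(R_{0,1}, \mathrm{Tr})$ by $\widehat a \mapsto \lambda^{-1/2} \widehat{\theta(a)}$. Hence the vector $(1 \otimes w_n)(\id \otimes \theta)(\zeta)$ equals $\lambda^{-1/2} \zeta (1 \otimes w_n)$, and its norm is $\|\zeta\|$. Since $\|u_n\zeta - (\id \otimes \theta)(\zeta)u_n\| \to 0$, we obtain
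\begin{equation}\label{eq-eigen}
\|v_n\zeta\| \to \|\zeta\| \quad \text{and} \quad \|v_n\zeta - \lambda^{-1/2} \zeta v_n\| \to 0.
\end{equation}
By density, this holds for all $\zeta \in \rL^2(N \ovt R)$. From now on, we identify $N \ovt R$ with $N$.

Since $N \cong N \ovt \mathbf B(\ell^2)$, there are isometries $a_n, b_n \in N$ with $a_n^*b_n = 0$ such that $a_n \to 1$ $*$-strongly and $b_n^* \to 0$ strongly. The operators $v_n' = a_nv_n + b_n(1 - v_n^*v_n)^{1/2}$ are isometries, and $\|\zeta(v_n' - v_n)\| \to 0$ for all $\zeta$. By \eqref{eq-eigen}, we also have $\|(v_n' - v_n)\zeta\| \to 0$. So we may assume that each $v_n$ is an isometry.

Applying $J$ to \eqref{eq-eigen} gives $\|v_n^*\zeta - \lambda^{1/2} \zeta v_n^*\| \to 0$ for all $\zeta$. Fix $K \geq 1$ and put
$$z_n = \sum_{k=0}^{K-1} v_n^{2k+1} (1 - v_nv_n^*) (v_n^*)^{2k}, \qquad f_n = v_n^{2K} (v_n^*)^{2K}.$$
Then $z_n^2 = 0$ and $z_n^*z_n + z_nz_n^* = 1 - f_n$. For every state $\varphi$, we have $\|z_n\xi_\varphi - \lambda^{-1/2} \xi_\varphi z_n\| \to 0$ and $\limsup_n \|f_n\xi_\varphi\| \leq \lambda^K$. The projection $f_n$ is equivalent to $1$, hence infinite. So there is $z_n' \in f_nNf_n$ with $(z_n')^2 = 0$ and $(z_n')^*z_n' + z_n'(z_n')^* = f_n$. Then $y_n = z_n + z_n'$ satisfies $y_n^2 = 0$, $y_n^*y_n + y_ny_n^* = 1$ and
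$$\limsup_n \|\lambda^{1/2} y_n\xi_\varphi - \xi_\varphi y_n\| \leq 2\lambda^K.$$
Finally, for all $x, y \in N$, comparing both $\varphi(yx)$ and $\lambda\varphi(xy)$ with $\lambda^{1/2} \langle x\xi_\varphi y, \xi_\varphi \rangle$ gives
$$|\varphi(yx) - \lambda\varphi(xy)| \leq 2 \|x\|_\infty \|\lambda^{1/2} y\xi_\varphi - \xi_\varphi y\|.$$
Since $K$ is arbitrary, (F4) shows that $N$ absorbs $R_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-B}]
The formula for $\tau(M \ovt N)$ follows from Theorem \ref{main-A} $(\rm ii)$. If $N$ absorbs $R_\lambda$, then so does $M \ovt N$. Conversely, assume that $M \ovt N$ absorbs $R_\lambda$. By (F2), the automorphism $\id_M \otimes \id_N \otimes \theta_\lambda$ is approximately inner. By Theorem \ref{main-A}, so is $\id_N \otimes \theta_\lambda$. Since $\theta_\lambda$ is not approximately inner, Theorem \ref{main-A} also shows that $N$ is infinite and McDuff. We conclude by Proposition \ref{prop-absorb}.
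\end{proof}

\begin{proof}[Proof of Theorem \ref{main-C}]
$(\rm i) \Rightarrow (\rm ii)$ follows by considering constant nets.

$(\rm ii) \Rightarrow (\rm iii)$ Assume that $M$ and $N$ are both infinite and McDuff. Then $M \cong M \ovt R_{0,1}$ and $N \cong N \ovt R_{0,1}$. Let $0 < \lambda < 1$. The automorphism $\theta_\lambda \otimes \theta_\lambda^{-1}$ of $R_{0,1} \ovt R_{0,1} \cong R_{0,1}$ preserves the trace, so it is approximately inner. Hence so is $(\id_M \otimes \theta_\lambda) \otimes (\id_N \otimes \theta_\lambda^{-1})$. By $(\rm ii)$, both $\id_M \otimes \theta_\lambda$ and $\id_N \otimes \theta_\lambda$ are approximately inner. By Proposition \ref{prop-absorb}, $M$ and $N$ absorb $R_\lambda$. Taking $\lambda = 1/2$ and $\lambda = 1/3$, we see that they absorb $R_\infty$.

$(\rm iii) \Rightarrow (\rm i)$ follows from Theorem \ref{main-A} and Proposition \ref{prop-stable}.
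\end{proof}

\section{The $\tau$ invariant of McDuff factors: proof of Theorem \ref{main-D}}

\begin{proof}[Proof of Theorem \ref{main-D}]
The first statement follows from Proposition \ref{prop-stable}, applied to $M \ovt R_\infty$ and $N \ovt R_\infty$, and from $R_\infty \ovt R_\infty \cong R_\infty$.

For the second statement, we construct a factor $M$, a faithful state $\Phi$ and $T > 0$ such that $\sigma_T^\Phi$ is not approximately inner, while $\sigma_T^\Phi \otimes \id \in \Aut(M \ovt R_\infty)$ is. The modular automorphisms of $R_\infty$ are approximately inner. So the constant net $T$ will converge to $0$ for $\tau(M \ovt R_\infty)$, but not for $\tau(M)$.

{\bf Construction.} Let $(P, \varphi)$ be the free Araki--Woods factor of type $\III_{1/2}$ with its periodic free quasi-free state, which is a full factor \cite{Sh96}. Put $T = \pi/\log 2$. Then $\gamma = \sigma_T^\varphi$ is outer and $\gamma^2 = \id$.

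Let $(R_{1/4}, \omega)$ be the Powers factor with its Powers state. Then $\sigma_{T/2}^\omega$ is outer and of order $2$. Let $Q_0$ be the crossed product of $R_{1/4}$ by this action of $\Z/2\Z$, which is an amenable factor. Denote by $W = W^*$ its canonical unitary, by $\psi_0$ the dual state and by $\theta_0$ the dual automorphism. Write $R = \mathbf M_2(\C)^{\ovt \N}$, with trace $\mathrm{tr}$. Put $s = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ and $\rho = \bigotimes_\N \Ad(s) \in \Aut(R)$. Finally, put $Q = Q_0 \ovt R$, $\psi = \psi_0 \otimes \mathrm{tr}$ and $\theta = \theta_0 \otimes \rho$. Then
$$\theta^2 = \id, \qquad \theta(\psi) = \psi, \qquad \sigma_{T/2}^\psi = \Ad(W), \qquad \theta(W) = -W.$$

Let $M = (P \ovt Q) \rtimes_{\gamma \otimes \theta} \Z/2\Z$, with canonical unitary $U$, and let $\Phi$ be the dual state of $\varphi \otimes \psi$. Since $\gamma \otimes \theta$ is outer, $M$ is a factor. The automorphism $\sigma_T^\Phi$ fixes $U$ and restricts to $\gamma \otimes \id$ on $P \ovt Q$. Hence its inner perturbation $\Theta = \Ad(U) \circ \sigma_T^\Phi$ fixes $U$ and restricts to $\id \otimes \theta$. We will use the decomposition $\rL^2(M) = \rL^2(P \ovt Q) \oplus U\rL^2(P \ovt Q)$.

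{\bf The automorphism $\Theta \otimes \id$ of $M \ovt R_\infty$ is approximately inner.} By (F2), there are unitaries $u_n$ in the amenable $\III_1$ factor $Q_0 \ovt R_\infty$ such that $\Ad(u_n) \to \theta_0 \otimes \id$. The unitaries $u_n' = (\theta_0 \otimes \id)(u_n)$ have the same property. In $R$, let $r_n$ be the product of the first $n-1$ copies of $s$ and let $e_n$ be the $n$-th copy of $e_{11}$. Then $\rho(r_n) = r_n$ and $\rho(e_n) = 1 - e_n$. The unitaries
$$w_n = u_n r_n e_n + u_n' r_n (1 - e_n) \in Q \ovt R_\infty$$
are fixed by $\theta \otimes \id$ and satisfy $\Ad(w_n) \to \theta \otimes \id$. They commute with $P$ and with $U$, so $\Ad(w_n) \to \Theta \otimes \id$ in $\Aut(M \ovt R_\infty)$.

{\bf The automorphism $\Theta$ is not approximately inner.} Assume that $\Ad(v_n) \to \Theta$ with $v_n \in \mathcal U(M)$, and write $v_n = a_n + Ub_n$ with $a_n, b_n \in P \ovt Q$. For every $\zeta \in \rL^2(P \ovt Q)$, we have $\|a_n\zeta\|^2 + \|b_n\zeta\|^2 = \|\zeta\|^2$ and
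\begin{equation}\label{eq-components}
\|a_n\zeta - (\id \otimes \theta)(\zeta) a_n\| \to 0, \qquad \|b_n\zeta - (\gamma \otimes \id)(\zeta) b_n\| \to 0.
\end{equation}
Since $P$ is full and $\gamma$ is outer, \cite[Theorem 4.2]{HMV16} provides a state $\varphi_0$ on $P$, finitely many $c_j \in P$ and $\kappa > 0$ such that, with $\zeta = \xi_{\varphi_0} \otimes \xi_\psi$, all $z \in P \ovt Q$ satisfy
\begin{align*}
\|(z - 1 \otimes (\varphi_0 \otimes \id)(z))\zeta\|^2 &\leq \kappa \Bigl( \sum_j \|(zc_j - c_jz)\zeta\|^2 + \|z\zeta - \zeta z\|^2 \Bigr), \\
\|z\zeta\|^2 &\leq \kappa \Bigl( \sum_j \|(zc_j - \gamma(c_j)z)\zeta\|^2 + \|z\zeta - (\gamma \otimes \id)(\zeta) z\|^2 \Bigr).
\end{align*}
Apply \eqref{eq-components} to the vectors $\zeta$ and $c_j\zeta$. The second inequality then gives $\|b_n\zeta\| \to 0$, and so $\|a_n\zeta\| \to 1$. The first one shows that $y_n = (\varphi_0 \otimes \id)(a_n) \in Q$ satisfies $\|y_n\|_\psi \to 1$. Slicing \eqref{eq-components}, we also get $\|y_n\eta - \theta(\eta)y_n\| \to 0$ for every $\eta \in \rL^2(Q)$.

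For $\eta = \xi_\psi$, this says that $(\Delta_\psi^{1/2} - 1)y_n\xi_\psi \to 0$. Hence $(\Delta_\psi^{\mathrm iT/2} - 1)y_n\xi_\psi \to 0$, that is, $\|Wy_nW - y_n\|_\psi \to 0$. Using both $\eta = \xi_\psi$ and $\eta = W\xi_\psi$, and the relation $\theta(W) = -W$, we get $\|Wy_nW + y_n\|_\psi \to 0$. Thus $\|y_n\|_\psi \to 0$, which is a contradiction.
\end{proof}

\end{document}
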